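\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6in,9.5in}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cN{\mathcal N}
\def\cT{\mathcal T}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cE{\mathcal E}
\def\Mo{M_{p,q}^{\lambda}}
\def\e{\mathrm e}
\def\be{\mathbf e_1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal Fourier inequalities in Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the norm of $\widehat f$ in the Morrey space $\Mo(\R^n)$ through the integrals of $|f|$ over dyadic cubes. We replace the logarithmic condition of Debernardi Pinos, Nursultanov, and Tikhonov by a Lorentz condition, and prove that the resulting bound is the best one of its type for every individual $f$ if and only if $p\le2$ or $q=\infty$. In the remaining case we obtain a stronger inequality by means of additive combinatorics. As a consequence, for $p\ge2$ and $q<\infty$ the estimate
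\[
\|\widehat f\|_{\Mo}\lesssim\|f\|_{L_1}^{1/p'}\|f\|_{M_1^{n-\lambda p}}^{1/p}
\]
holds exactly when $p>2$, $q>p'$, and $\lambda p$ is not an integer.
\end{abstract}

\maketitle

\section{Introduction}

For $0<p<\infty$, $0<q\le\infty$, and $0<\lambda<\frac np$, the Morrey space $\Mo=\Mo(\R^n)$ is given by the quasi-norm
\[
\|F\|_{\Mo}=\bigg(\int_0^\infty\Big(r^{-\lambda}\sup_{x\in\R^n}\|F\|_{L_p(B_r(x))}\Big)^q\frac{dr}r\bigg)^{1/q}.
\]
If $q=\infty$, the integral becomes a supremum and one gets the classical space $M_p^\lambda$. The Fourier transform is
\[
\widehat f(y)=\int_{\R^n}f(x)\,\e(x\cdot y)\,dx,\qquad \e(t)=e^{-2\pi it},
\]
and the functions to which we apply it are always integrable.

We ask how precisely the size of $f$ controls the Morrey norm of $\widehat f$. Put
\[
\frac1s=\frac1p-\frac\lambda n,\qquad \rho=\max\{p,2\},
\]
and let $\Phi_f(m,\nu)$ be the largest integral of $|f|$ over a union of $\nu$ dyadic cubes of side $2^m$. Debernardi Pinos, Nursultanov, and Tikhonov \cite[Theorem 4.3]{DNT} proved that if
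\begin{equation}\label{range}
\max\Big\{0,\frac np-\frac n2\Big\}<\lambda<\frac np,\qquad\text{that is,}\qquad\rho<s<\infty,
\end{equation}
then
\begin{equation}\label{DNT}
\|\widehat f\|_{\Mo}\lesssim D_\gamma(f):=\bigg(\sum_{m\in\Z}\Big(2^{-mn/s}\sup_{\nu\ge1}\frac{(1+\ln\nu)^\gamma}{\nu^{1/\rho}}\,\Phi_f(m,\nu)\Big)^q\bigg)^{1/q}
\end{equation}
with $\gamma=n+1$. They noted that any $\gamma>n+\frac1\rho$ is allowed, and that \eqref{DNT} is stronger than $\|\widehat f\|_{\Mo}\lesssim\|f\|_{L_{s',q}}$. For Morrey estimates obtained by rearrangement methods, see Saucedo and Tikhonov \cite{ST}.

Our starting point is the elementary improvement
\begin{equation}\label{introN}
\|\widehat f\|_{\Mo}\lesssim\cN(f):=\bigg(\sum_{m\in\Z}\Big(2^{-mn/s}\|b^m(f)\|_{\ell_{\rho',\rho}}\Big)^q\bigg)^{1/q},
\end{equation}
where $b^m(f)$ lists the integrals of $|f|$ over the dyadic cubes of side $2^m$. At a single scale this is a Lorentz form of the Hausdorff--Young inequality for amalgams, see \cite{BD,Fe,FS}. The natural question is whether anything better than \eqref{introN} is true. Write $g\prec f$ if $\Phi_g\le\Phi_f$. We prove in Theorem~\ref{Topt} that
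\begin{equation}\label{exact}
\sup_{g\prec f}\|\widehat g\|_{\Mo}\asymp\cN(f)\quad\text{for all }f
\end{equation}
if and only if $p\le2$ or $q=\infty$. For these parameters, every valid bound that is a nondecreasing function of $\Phi_f$, as \eqref{DNT} is, follows from \eqref{introN}. We also show that
\begin{equation}\label{solid}
\sup_{|g|\le|f|}\|\widehat g\|_{\Mo}\asymp\cN(f)\quad\text{for all }f
\end{equation}
if and only if $p=2$, or $p<2$ and $q=\infty$. This is a Morrey counterpart of the description of the largest solid domain of the Fourier transform in \cite{BD,Sz}. Further, \eqref{DNT} holds precisely for $\gamma>\frac1\rho$, and we compute the left-hand side of \eqref{solid} for all $\lambda\in(0,\frac np)$ outside \eqref{range}.

The main new phenomenon occurs when $p>2$ and $q<\infty$. Here the same portion of $f$ cannot be nearly extremal for the Hausdorff--Young inequality at many scales, so adding up sharp one-scale estimates is wasteful. Theorem~\ref{Tmain} replaces $\cN$ by a strictly smaller functional $\cT$, in which different scales have to share the mass of $f$. It implies that, for $p\ge2$,
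\begin{equation}\label{mult}
\|\widehat f\|_{\Mo}\lesssim\|f\|_{L_1}^{1/p'}\|f\|_{M_1^{n-\lambda p}}^{1/p}
\end{equation}
provided
\begin{equation}\label{cond}
q=\infty,\qquad\text{or}\qquad p>2,\quad q>p',\quad\lambda p\notin\Z.
\end{equation}
Condition \eqref{cond} is also necessary (Theorem~\ref{Tmax}). For $q<\infty$, the right-hand side of \eqref{mult} controls neither $D_\gamma(f)$ nor $\cN(f)$. We do not determine the supremum in \eqref{exact} for each individual $f$ when $p>2$ and $q<\infty$.

The use of Freiman-type theorems to exploit a non-integer dimension is due to Dyatlov and Zahl \cite{DZ} and, in higher dimensions, to Cladek and Tao \cite{CT}. They obtained a power saving in the additive energy of Ahlfors--David regular measures. We assume no regularity, so no saving is available at any given scale, and the gain appears only after summation over scales. The model for the case $q=\infty$ of \eqref{mult} is the work of Strichartz \cite{Str}; see also \cite{BSS}.

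Section~\ref{S2} contains the definitions. In Section~\ref{S3} we prove a packing estimate for additively structured sets. The main results are in Section~\ref{S4}, and Section~\ref{S5} treats \eqref{mult} together with its sharp refinement in terms of the fractional maximal function. The Cantor-type counterexamples are collected in Appendix~\ref{App}.

Constants denoted by $C$ or implied by $\lesssim$ and $\asymp$ depend only on $n$ and the exponents. We write $\chi_E$ for the indicator of $E$, $|A|$ for the cardinality of a finite set $A$, and $\be=(1,0,\dots,0)$.

\section{Function spaces}\label{S2}

\subsection{Morrey and Lorentz spaces}
Set
\[
a_m(f)=2^{-mn/s}\sup_{z\in\R^n}\big\|\widehat f(z+2^{-m}\,\cdot\,)\big\|_{L_p([0,1]^n)},\qquad m\in\Z.
\]
Replacing balls by cubes and discretizing the radius (cf. \cite[Section 3]{DNT}) gives
\[
\|\widehat f\|_{\Mo}\asymp\|\{a_m(f)\}\|_{\ell_q}.
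\]
For $2\le p<\infty$, let $\|b\|_{\ell_{p',p}}^p=\sum_{\nu\ge1}\nu^{p-2}(b_\nu^*)^p$, where $b^*$ is the decreasing rearrangement of $|b|$. Hardy's inequalities yield the standard equivalences
\begin{equation}\label{lor}
\|b\|_{\ell_{p',p}}^p\asymp\sum_{\nu\ge1}\frac{(b_1^*+\dots+b_\nu^*)^p}{\nu^2}
\asymp\sum_{l\in\Z}(2^l\theta)^p\big|\{k:2^l\theta<|b_k|\le2^{l+1}\theta\}\big|^{p-1},
\end{equation}
uniformly in $\theta>0$. For a function $F$ we put $F^{**}(t)=\frac1t\int_0^tF^*$.

\subsection{Dyadic masses}
Let $G^m$ be the family of cubes $Q_k^m=2^m(k+[0,1)^n)$, $k\in\Z^n$, called cubes of order $m$. Define
\[
\mu_f(E)=\int_E|f|,\qquad b^m(f)=\{\mu_f(Q_k^m)\}_{k\in\Z^n},\qquad\beta_m(f)=2^{-mn/s}\|b^m(f)\|_{\ell_{\rho',\rho}},
\]
so that $\cN(f)=\|\{\beta_m(f)\}\|_{\ell_q}$. If $|g|\le|f|$, then $g\prec f$. If $g\prec f$, then $\|g\|_{L_1}\le\|f\|_{L_1}$, $D_\gamma(g)\le D_\gamma(f)$, and, by \eqref{lor}, $\cN(g)\lesssim\cN(f)$.

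We reserve the letter $d$ for the number
\[
d=\frac{n\rho}s.
\]
Thus \eqref{range} means $0<d<n$, and $d=n-\lambda p$ if $p\ge2$. Note that $\|f\|_{M_1^d}\asymp\sup_m2^{-md}\Phi_f(m,1)$. We sort the cubes by their $d$-dimensional density:
\[
Y_{m,l}=\{k\in\Z^n:2^l<2^{-md}\mu_f(Q_k^m)\le2^{l+1}\},\qquad\Omega_{m,l}=\bigcup_{k\in Y_{m,l}}Q_k^m.
\]
The sets $Y_{m,l}$ are finite. By \eqref{lor} with $\theta=2^{md}$,
\begin{equation}\label{beta}
\beta_m(f)^p\asymp\sum_{l\in\Z}2^l\mu_f(\Omega_{m,l})^{p-1},\qquad p\ge2.
\end{equation}

\subsection{Sharing the mass between scales}
Let $p>2$ and $l\in\Z$. If $d\notin\Z$, every finite nonempty set $S\subset\Z$ is called \emph{$l$-separated}. If $d\in\Z$, we require in addition that between any two distinct elements of $S$ there be an integer $j$ with
\begin{equation}\label{sep}
2^{-jd}\Phi_f(j,1)\le2^{l-|S|}.
\end{equation}
Singletons are $l$-separated, and so are nonempty subsets of $l$-separated sets.

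Nonnegative numbers $t_{m,l}$, $m,l\in\Z$, are \emph{admissible} for $f$ if
\begin{equation}\label{adm}
|S|\min_{m\in S}t_{m,l}\le\mu_f\Big(\bigcup_{m\in S}\Omega_{m,l}\Big)\qquad\text{for all $l$ and all $l$-separated $S$}.
\end{equation}
Taking the supremum over all admissible arrays, we define
\[
\cT(f)=\sup\Big\|\Big\{\Big(\sum_{l\in\Z}2^l\,t_{m,l}^{p-1}\Big)^{1/p}\Big\}_m\Big\|_{\ell_q}.
\]
Singletons give $t_{m,l}\le\mu_f(\Omega_{m,l})$, so $\cT(f)\lesssim\cN(f)$ by \eqref{beta}. For $q<\infty$ we also have
\begin{equation}\label{mink}
\cT(f)\le\sup\Big\|\Big\{2^{l/p}\Big(\sum_{m}t_{m,l}^{q/p'}\Big)^{1/q}\Big\}_l\Big\|_{\ell_{\min\{p,q\}}},
\end{equation}
by Minkowski's inequality if $q\ge p$, and by $\ell_q\hookrightarrow\ell_p$ otherwise.

These definitions make sense when $f\,dx$ is replaced by a finite complex Borel measure and $\mu_f$ by its total variation. Proposition~\ref{Ppack}, Theorem~\ref{Tmain}, and the sufficiency part of Theorem~\ref{Tmax} hold in that setting with the same proofs.

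\section{Properties of additively structured sets}\label{S3}

For a nonnegative $b\in\ell_1(\Z^n)$ and $u\ge2$, put
\[
U_u(b)=\sup_{|c_k|\le b_k}\Big\|\sum_kc_k\,\e(k\cdot y)\Big\|_{L_u([0,1]^n)}.
\]
For finite $Y\subset\Z^n$ we write $U_u(Y)=U_u(\chi_Y)$. This quantity is subadditive in $Y$.

\subsection{Inverse theorems}
Let $Z\subset\Z^n$ be finite and nonempty, and let $E(Z)$ be the number of solutions of $z_1+z_2=z_3+z_4$ in $Z$. We use the following results, in which $K\ge2$ and $C$ is absolute.

\begin{enumerate}
\item[(A)] (Balog--Szemer\'edi--Gowers, see \cite[Section 2.5]{TV}.) If $E(Z)\ge|Z|^3/K$, then some $Z'\subset Z$ satisfies $|Z'|\ge K^{-C}|Z|$ and $|Z'+Z'|\le K^C|Z'|$.
\item[(B)] (Pl\"unnecke--Ruzsa, see \cite[Section 6.5]{TV}.) If $|Z+Z|\le K|Z|$, then the sumset $3Z-2Z$ has at most $K^5|Z|$ elements.
\item[(C)] (Sanders \cite[Theorem 1.1]{Sa}, for a torsion-free group.) If $|Z+Z|\le K|Z|$, then $2Z-2Z$ contains a proper symmetric progression $P$ of rank $r\le C\log^6K$ with $|P|\ge\exp(-C\log^7K)|Z|$. That is, $P=\Lambda(B)$, where $B=\{z\in\Z^r:|z_i|\le L_i\}$ and $\Lambda:\R^r\to\R^n$ is linear and injective on $B$.
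\end{enumerate}

\subsection{Regular sets}
For a finite nonempty $A\subset\Z^n$ and $j\ge0$, let $W_A(j)=\max_{Q\in G^j}|A\cap Q|$, and let $V_A(j)$ be the number of cubes of order $j$ that meet $A$. We call $A$ \emph{$R$-regular} if
\begin{equation}\label{reg}
W_A(j)\le2^Rw(j),\qquad V_A(j)\le2^R\frac{|A|}{w(j)},\qquad j\ge0,
\end{equation}
for a positive function $w$ with the following property: $\{0,1,2,\dots\}$ splits into at most $R$ intervals, on each of which $w(j)=c\,2^{\kappa j}$ for some $c>0$ and some \emph{integer} $\kappa$. Since $|A|\le W_A(j)V_A(j)$, it follows that
\begin{equation}\label{reg2}
W_A(j)\ge2^{-R}w(j).
\end{equation}
Informally, a regular set has integer dimension on each of a few ranges of scales.

\begin{lemma}\label{Lreg}
Let $h\ge1$ and $E(Z)\ge2^{-h}|Z|^3$. Then $Z$ contains an $R$-regular set $A$ with $|A|\ge2^{-R}|Z|$, where $R=Ch^7$.
\end{lemma}

\begin{proof}
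Take $Z'$ from (A), and $P=\Lambda(B)\subset2Z'-2Z'$ from (C). Then $r\le Ch^6$ and $|P|\ge2^{-Ch^7}|Z|$. We have
\[
\sum_{x\in Z'-P}|Z'\cap(x+P)|=|Z'||P|,
\]
while $|Z'-P|\le2^{Ch}|Z'|$ by (B). Hence some $A=Z'\cap(x+P)$ satisfies $|A|\ge2^{-Ch}|P|$. It remains to show that $A$ is regular. A single point is regular with $w=1$, so we assume $r\ge1$ and $L_i\in\N$. Put
\[
\cE_j=\Big\{z\in\R^r:\sum_{i=1}^r\frac{z_i^2}{L_i^2}+4^{-j}|\Lambda z|^2\le1\Big\},\qquad v(j)=|\cE_j\cap\Z^r|.
\]
Taking differences, we see that a translate of $\frac12\cE_j$ contains at most $v(j)$ points of $\Z^r$.

The points $z\in B$ for which $x+\Lambda z$ belongs to a given cube of order $j$ lie in a translate of $\sqrt{4r+n}\,\cE_j$. Covering it by translates of $\frac12\cE_j$, we get
\begin{equation}\label{W}
W_A(j)\le\big(1+4\sqrt{4r+n}\big)^rv(j).
\end{equation}
Next, for each cube of order $j$ that meets $A$, choose $z\in B$ with $x+\Lambda z$ in this cube. The sets $z+(\cE_j\cap\Z^r)$ lie in $B+B$. No point belongs to more than $3^n$ of them, because $|\Lambda z'|\le2^j$ for $z'\in\cE_j$. Therefore
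\begin{equation}\label{V}
V_A(j)v(j)\le3^n2^r|B|\le3^n2^{r+Ch}|A|.
\end{equation}

The linear span of $\cE_j\cap\Z^r$ increases with $j$. So the values of $j$ split into at most $r+1$ intervals, on each of which the span is a fixed space $H$. If $H=\{0\}$, put $w(j)=v(j)=1$. Otherwise, normalize the volume in $H$ so that the lattice $\Z^r\cap H$ has covolume one. Then
\begin{equation}\label{volume}
2^{-r}\vol(\cE_j\cap H)\le v(j)\le(1+r)^r\vol(\cE_j\cap H).
\end{equation}
The first inequality follows by averaging the number of lattice points over the translates of $\frac12\cE_j\cap H$ in $H$. For the second, choose a basis of $H$ in $\cE_j\cap\Z^r$. The parallelepiped it spans lies in $r\cE_j$ and contains a fundamental domain of the lattice. The translates of this domain by the points of $\cE_j\cap\Z^r$ are disjoint and lie in $(1+r)\cE_j\cap H$.

The form $|\Lambda z|^2$ has rank at most $n$. Diagonalizing it on $H$ with respect to $\sum z_i^2/L_i^2$, we find $c_H>0$ and $\sigma_1,\dots,\sigma_n\ge0$ such that
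\[
\vol(\cE_j\cap H)=c_H\prod_{i=1}^n(1+4^{-j}\sigma_i^2)^{-1/2}\asymp c_H\prod_{i=1}^n\frac1{\max\{1,2^{-j}\sigma_i\}}=:w(j).
\]
This $w$ has the required form on at most $(r+1)(n+1)$ intervals in all. Now \eqref{W}, \eqref{V}, and \eqref{volume} give \eqref{reg}, since $r\log(Cr)\le Ch^7$.
\end{proof}

\begin{lemma}\label{Linv}
Let $2<u<\infty$, $N>0$, and let $Y\subset\Z^n$ be a finite set with $U_u(Y)\ge N^{1/u'}$. Then there are $h\in\N$ and $X\subset Y$ such that $|X|\asymp2^hN$ and, with $R=Ch^7$, the set $X$ is a disjoint union of $R$-regular sets of cardinality at least $2^{-R}|X|$.
\end{lemma}

\begin{proof}
We have $U_2(Z)=|Z|^{1/2}$, $U_4(Z)\le E(Z)^{1/4}$, and $U_\infty(Z)=|Z|$. By H\"older's inequality, there is $\alpha=\alpha(u)>0$ such that
\begin{equation}\label{holder}
U_u(Z)\le\big(E(Z)/|Z|^3\big)^\alpha|Z|^{1/u'}\le|Z|^{1/u'}.
\end{equation}
We claim that some $Z\subset Y$ with $|Z|\ge N/4$ satisfies
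\begin{equation}\label{robust}
U_u(Z')>\frac{N}{16|Z|}\,N^{1/u'}\qquad\text{for all }Z'\subset Z\text{ with }|Z'|\ge\frac{|Z|}2.
\end{equation}
Suppose not. Start from $Z_0=Y$, and as long as $|Z_\nu|\ge N/4$, obtain $Z_{\nu+1}$ by removing from $Z_\nu$ a subset that violates \eqref{robust}. Since $|Z_{\nu+1}|\le|Z_\nu|/2$, the removed sets contribute at most $\frac12N^{1/u'}$ to $U_u(Y)$. By \eqref{holder}, the remaining set contributes less than $(N/4)^{1/u'}\le\frac12N^{1/u'}$. This contradicts the hypothesis.

Define $h\in\N$ by $2^{h-3}N\le|Z|<2^{h-2}N$. By \eqref{holder}, each $Z'$ in \eqref{robust} satisfies $E(Z')\ge2^{-6h/\alpha}|Z'|^3$. We may therefore use Lemma~\ref{Lreg} to remove regular sets from $Z$, one after another, until less than half of $Z$ is left. Let $X$ be the union of the removed sets.
\end{proof}

\subsection{A packing estimate}

\begin{proposition}\label{Ppack}
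Let $0<d<n$, $2<u<\infty$, and $l\in\Z$. For every $l$-separated set $S$,
\[
|S|\min_{m\in S}2^{l+md}\,U_u(Y_{m,l})^{u'}\lesssim\mu_f\Big(\bigcup_{m\in S}\Omega_{m,l}\Big).
\]
\end{proposition}

\begin{proof}
Write $\mu=\mu_f$, denote the union by $\Omega$ and the minimum by $t$, and assume $t>0$. For $m\in S$, Lemma~\ref{Linv} with $N=2^{-l-md}t$ gives $h_m\in\N$ and $X_m\subset Y_{m,l}$. For $A\subset Y_{m,l}$ put $\widetilde A=\bigcup_{k\in A}Q_k^m$, so that $\mu(\widetilde A)\asymp2^{l+md}|A|$.

Fix $h$, and let $S_h=\{m\in S:h_m=h\}$ and $R=Ch^7$. Then
\begin{equation}\label{mass}
\mu(\widetilde X_m)\asymp2^ht,\qquad m\in S_h.
\end{equation}
We show that these sets are almost disjoint.

Fix $m\in S_h$ and one of the regular pieces $A$ of $X_m$. Let $w$ be its function from \eqref{reg}, and put $\delta(j)=2^{-jd}w(j)$. Suppose that $j\ge0$ and $m+j\in S_h$. Each cube of $\widetilde X_{m+j}$ contains at most $W_A(j)$ cubes of $\widetilde A$, and $\mu(\widetilde X_{m+j})\lesssim2^R\mu(\widetilde A)$ by \eqref{mass}. Hence
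\[
\mu(\widetilde A\cap\widetilde X_{m+j})\lesssim|X_{m+j}|\,W_A(j)\,2^{l+md}\lesssim2^R\delta(j)\mu(\widetilde X_{m+j})\lesssim4^R\delta(j)\mu(\widetilde A).
\]
On the other hand, $\widetilde A$ meets at most $V_A(j)$ cubes of $\widetilde X_{m+j}$, so
\[
\mu(\widetilde A\cap\widetilde X_{m+j})\lesssim V_A(j)\,2^{l+(m+j)d}\lesssim2^R\delta(j)^{-1}\mu(\widetilde A).
\]
Altogether,
\begin{equation}\label{overlap}
\mu(\widetilde A\cap\widetilde X_{m+j})\lesssim\min\big\{1,\,4^R\delta(j),\,4^R\delta(j)^{-1}\big\}\,\mu(\widetilde A).
\end{equation}

Let $I$ be one of the intervals on which $w(j)=c\,2^{\kappa j}$. We claim that the minimum in \eqref{overlap}, summed over $j\in I$ with $m+j\in S_h$, is at most $CR$. If $\kappa\ne d$, this holds because $\delta$ is a geometric progression on $I$ whose ratio $2^{\kappa-d}$ is bounded away from $1$.

Let $\kappa=d$, so that $d\in\Z$ and $\delta$ is constant on $I$. We may assume that the sum has at least two terms. Then \eqref{sep} holds at the order $m+j_0$ for some $j_0\in I$. Together with \eqref{reg2}, this gives
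\[
2^{-R}w(j_0)\,2^{l+md}\le\Phi_f(m+j_0,1)\le2^{l-|S|}2^{(m+j_0)d}.
\]
Thus $\delta\le2^{R-|S|}$ on $I$, and the sum is at most $|S|\min\{1,2^{3R-|S|}\}\lesssim R$. The claim follows.

Summing over the intervals $I$ and then over the pieces $A$, we obtain
\[
\sum_{m'\in S_h,\ m'\ge m}\mu(\widetilde X_m\cap\widetilde X_{m'})\lesssim R^2\mu(\widetilde X_m).
\]
So the function $F=\sum_{m\in S_h}\chi_{\widetilde X_m}$, which vanishes outside $\Omega$, satisfies
\[
\Big(\int F\,d\mu\Big)^2\le\mu(\Omega)\int F^2\,d\mu\lesssim R^2\mu(\Omega)\int F\,d\mu.
\]
By \eqref{mass}, $|S_h|\,t\lesssim h^{14}2^{-h}\mu(\Omega)$. It remains to sum over $h\in\N$.
\end{proof}

\section{Fourier inequalities in Morrey spaces}\label{S4}

\subsection{Notation and auxiliary lemmas}
Fix a Schwartz function $\psi\ge0$ such that $\psi\ge1$ on $[-1,1]^n$ and $\supp\widehat\psi\subset[-1,1]^n$.

\begin{lemma}\label{Ltrans}
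If $u\ge\rho$, then $a_m(f)\le e^{2\pi n}\,2^{-mn/s}\,U_u(b^m(f))$.
\end{lemma}

\begin{proof}
Write $x\in Q_k^m$ as $x=2^m(k+v)$, $v\in[0,1)^n$, and expand $\e(v\cdot y)$ in a power series. This gives
\[
\widehat f(z+2^{-m}y)=\sum_{\alpha\in\Z_{\ge0}^n}\frac{(-2\pi iy)^\alpha}{\alpha!}\sum_kc_{k,\alpha}\,\e(k\cdot y),\qquad
c_{k,\alpha}=\int_{Q_k^m}v^\alpha\,\e(x\cdot z)f(x)\,dx.
\]
Since $|c_{k,\alpha}|\le\mu_f(Q_k^m)$ and $u\ge p$, the triangle inequality in $L_u([0,1]^n)$ completes the proof.
\end{proof}

\begin{lemma}\label{Ltest}
Let $p\ge2$, $g\ge0$, and $m\in\Z$.
\begin{enumerate}
\item[(i)] Let $L\ge2^m$, $x_0\in\R^n$, $N_1,\dots,N_n\in\N$, and $N=N_1\cdots N_n$. If $\Gamma$ is the union of the cubes $x_0+Lk+[0,2^m]^n$, $0\le k_j<N_j$, then
\[
\mu_g(\Gamma)\lesssim(N2^{md})^{1/p}a_m(g).
\]
\item[(ii)] If $M\in\N$ and the sequence $c_\nu=\mu_g(Q^m_{M\nu\be})$, $\nu\ge1$, is nonincreasing, then
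\[
2^{-mn/s}\|c\|_{\ell_{p',p}}\lesssim a_m(g).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By dilation we may take $m=0$. The function
\[
\phi(x)=\sum_{k\in\Z^n}\psi\Big(\frac{k_1}{N_1},\dots,\frac{k_n}{N_n}\Big)\psi(x-x_0-Lk)
\]
majorizes $\chi_\Gamma$. By the Poisson summation formula, $|\widehat\phi|\lesssim N$, and $\widehat\phi$ is supported in
\[
\{y\in[-1,1]^n:\dist(Ly_j,\Z)\le1/N_j,\ j=1,\dots,n\}.
\]
This set has measure at most $C/N$, since $L\ge1$. With $F=|\widehat g|\chi_{[-1,1]^n}$, Parseval's formula yields
\[
\mu_g(\Gamma)\le\int|\widehat g||\widehat\phi|\lesssim F^{**}(1/N)\le N^{1/p}\|F\|_{L_p}\lesssim N^{1/p}a_0(g),
\]
which is (i). In the setting of (ii), the same estimate gives $c_1+\dots+c_\nu\lesssim F^{**}(1/\nu)$. By \eqref{lor} and Hardy's inequality, $\|c\|_{\ell_{p',p}}\lesssim\|F^{**}\|_{L_p(0,1)}\lesssim\|F\|_{L_p}$.
\end{proof}

\begin{lemma}\label{Lrandom}
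Let $0<\lambda<\frac np$, and let $S\subset\Z$ be finite.
\begin{enumerate}
\item[(i)] Put $u=\min\{p,q\}$. Let $g$ be a random function such that $\mathbb E|\widehat g(2^{-m}y)|^u\gtrsim A_m^u$ for all $m\in S$ and all $y$ in a fixed subcube of $[0,1]^n$. Then some realization of $g$ satisfies $\|\widehat g\|_{\Mo}\gtrsim\|\{2^{-mn/s}A_m\}_{m\in S}\|_{\ell_q}$.
\item[(ii)] If $E_m$, $m\in S$, are disjoint measurable sets, then
\[
\sup_{|g|\le|f|}\|\widehat g\|_{\Mo}\gtrsim\big\|\{2^{-mn/s}\|b^m(f\chi_{E_m})\|_{\ell_2}\}_{m\in S}\big\|_{\ell_q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $u\le p$, integration in $y$ gives $\mathbb E\,a_m(g)^u\gtrsim(2^{-mn/s}A_m)^u$. This proves (i) for $q=\infty$. If $q<\infty$, use $\mathbb E\,a_m^q\ge(\mathbb E\,a_m^u)^{q/u}$ and sum over $m$.

For (ii), take $g=\sum_{m\in S}\sum_{Q\in G^m}\varepsilon_Q|f|\chi_{E_m\cap Q}$ with independent uniform signs $\varepsilon_Q$. If $y\in[0,\frac1{6n}]^n$, then the Fourier transform of $|f|\chi_{E_m\cap Q}$ at $2^{-m}y$ has modulus at least $\frac12\mu_f(E_m\cap Q)$. Now apply Khintchine's inequality and (i).
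\end{proof}

\subsection{Main results}

\begin{theorem}\label{Tmain}
Let $0<p<\infty$ and $0<q\le\infty$, and assume \eqref{range}. Then
\[
\|\widehat f\|_{\Mo}\lesssim\cN(f).
\]
If $p>2$, then moreover
\[
\|\widehat f\|_{\Mo}\lesssim\cT(f)\lesssim\cN(f).
\]
\end{theorem}

For every $p>2$, $q<\infty$, and $\lambda$, the ratio $\cT(f)/\cN(f)$ can be arbitrarily small; see Proposition~\ref{PA1}.

\begin{theorem}\label{Topt}
Let $0<p<\infty$ and $0<q\le\infty$, and assume \eqref{range}.
\begin{enumerate}
\item[(i)] Equivalence \eqref{exact} holds if and only if $p\le2$ or $q=\infty$.
\item[(ii)] Equivalence \eqref{solid} holds if and only if $p=2$, or $p<2$ and $q=\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Clog}
For the same parameters, \eqref{DNT} holds if and only if $\gamma>\min\{\frac1p,\frac12\}$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Paley's theorem \cite[Ch.~XII]{Zy} states that $U_\rho(b)\lesssim\|b\|_{\ell_{\rho',\rho}}$. By Lemma~\ref{Ltrans},
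\begin{equation}\label{onescale}
a_m(f)\lesssim\beta_m(f),
\end{equation}
which gives the first assertion.

Let $p>2$, and fix $2<p_0<p<p_1<\infty$. Put
\[
N_{m,l}=\max_{j=0,1}U_{p_j}(Y_{m,l})^{p_j'},\qquad t_{m,l}=2^{l+md}N_{m,l}.
\]
In any $l$-separated set $S$, the maximum is attained at the same $j$ for at least half of the elements. Applying Proposition~\ref{Ppack} to these elements, we see that $\{C^{-1}t_{m,l}\}$ is admissible. It therefore suffices to prove that
\begin{equation}\label{goal}
a_m(f)^p\lesssim\sum_l2^l\,t_{m,l}^{p-1}.
\end{equation}

Fix $m$ and coefficients $|c_k|\le\mu_f(Q_k^m)$. If $Y_{m,l}$ is nonempty, then $N_{m,l}\ge1$, and such $l$ are bounded from above. For $\nu\ge0$ define
\[
I_\nu=\{l:2^\nu\le N_{m,l}<2^{\nu+1}\},\qquad w_\nu=\max_{l\in I_\nu}2^{l+md},\qquad H_\nu(y)=\sum_{l\in I_\nu}\sum_{k\in Y_{m,l}}c_k\,\e(k\cdot y),
\]
with $w_\nu=0$ if $I_\nu$ is empty. Summing a geometric series, we get
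\[
\|H_\nu\|_{L_{p_j}}\le\sum_{l\in I_\nu}2^{l+1+md}N_{m,l}^{1/p_j'}\lesssim w_\nu2^{\nu/p_j'},\qquad j=0,1.
\]
We have $(L_{p_0},L_{p_1})_{\vartheta,p}=L_p$ for $\frac1p=\frac{1-\vartheta}{p_0}+\frac\vartheta{p_1}$. Hence the discrete $J$-method \cite[Chs.~3 and 5]{BL} gives
\[
\Big\|\sum_\nu H_\nu\Big\|_{L_p}^p\lesssim\sum_\nu\big(w_\nu2^{\nu/p'}\big)^p\le\sum_l2^{(l+md)p}N_{m,l}^{p-1}=2^{md}\sum_l2^l\,t_{m,l}^{p-1}.
\]
Since $np/s=d$, Lemma~\ref{Ltrans} with $u=p$ yields \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Topt}]
The upper estimates in \eqref{exact} and \eqref{solid} follow from Theorem~\ref{Tmain}. In particular, \eqref{solid} implies \eqref{exact}.

\emph{Step 1: sufficiency in \textup{(ii)}.} For $p\le2$ and $q=\infty$, use Lemma~\ref{Lrandom}(ii) with $S=\{m\}$ and $E_m=\R^n$. For $p=2$, take $g=|f|$. Then
\[
\|b^m(f)\|_{\ell_2}^2\le\iint\psi\big(2^{-m}(x-x')\big)g(x)g(x')\,dx\,dx'\lesssim\int_{[-1,1]^n}|\widehat g(2^{-m}y)|^2\,dy,
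\]
so $\beta_m(f)\lesssim a_m(g)$ for all $m$.

\emph{Step 2: \eqref{exact} for $p\le2$.} We permute dyadic cubes at random. Write $\mu$, $b^m$, $\beta_m$ for the quantities associated with $f$. Label the children of $Q\in G^m$ as $Q^\epsilon=Q^0+2^{m-1}\epsilon$, $\epsilon\in\{0,1\}^n$, and put
\[
\Delta_m=\max_{\epsilon\ne0}\Big(\sum_{Q\in G^m}|\mu(Q^\epsilon)-\mu(Q^0)|^2\Big)^{1/2}.
\]
Let $\epsilon(m)$ attain the maximum. Comparing $\mu(Q^\epsilon)$ with $2^{-n}\mu(Q)$, we obtain
\[
\|b^{m-1}\|_{\ell_2}\le2^{-n/2}\|b^m\|_{\ell_2}+C\Delta_m.
\]
Since $s>2$, there is $\eta>0$ with $\kappa:=2^{n/s}(2^{-n/2}+C\eta)<1$. Let $\mathcal G=\{m:\Delta_m\ge\eta\|b^m\|_{\ell_2}\}$. As $\|b^{m-1}\|_{\ell_2}\le\|b^m\|_{\ell_2}$ for every $m$, we have
\[
\beta_{m-1}\le\kappa\beta_m+2^{n/s}\beta_m\chi_{\mathcal G}(m).
\]
Also $\beta_m\le2^{-mn/s}\|f\|_{L_1}\to0$ as $m\to+\infty$. Iteration gives $\beta_m\lesssim\sum_{j>m}\kappa^{j-m}\beta_j\chi_{\mathcal G}(j)$, and so
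\begin{equation}\label{good}
\cN(f)\lesssim\|\{\beta_m\}_{m\in\mathcal G}\|_{\ell_q}.
\end{equation}

Fix a finite $S\subset\mathcal G$ and independent uniform signs $\varepsilon_Q$, $Q\in G^m$, $m\in S$. Let $\tau_m$ exchange $Q^0$ and $Q^{\epsilon(m)}$ by translations in every $Q\in G^m$ with $\varepsilon_Q=-1$, and fix all other points. Let $\tau$ be the composition of these maps, with smaller $m$ applied first. Then $\tau$ preserves measure, permutes the cubes of each order, and satisfies
\[
\tau(x)-x=\sum_{m\in S}(\tau_m(x)-x).
\]
In particular, $g=|f|\circ\tau^{-1}$ has $\Phi_g=\Phi_f$.

Fix $m\in S$ and condition on the signs of all other orders. Let $\widetilde\tau$ be the map $\tau$ obtained when all signs of order $m$ equal $1$. For $y\in[\eta',2\eta']^n$, with a small $\eta'>0$, set
\[
I(E)=\int_E|f(x)|\,\e\big(2^{-m}y\cdot\widetilde\tau(x)\big)\,dx,\qquad\omega=\e\big(y\cdot\epsilon(m)/2\big).
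\]
Then $\widehat g(2^{-m}y)=z_0+\sum_{Q\in G^m}\varepsilon_Qz_Q$, where $z_0$ does not depend on these signs and
\[
2|z_Q|=|\omega-1|\,\big|I(Q^0)-\overline\omega\,I(Q^{\epsilon(m)})\big|\ge|\omega-1|\Big(\big|\mu(Q^0)-\mu(Q^{\epsilon(m)})\big|-C\eta'\mu(Q)\Big).
\]
Here we used that $\widetilde\tau(Q)$ is a cube of order $m$ and $|\omega-1|\asymp\eta'$. Choosing $C\eta'\le\eta/2$, we get $\|\{z_Q\}\|_{\ell_2}\gtrsim\|b^m\|_{\ell_2}$.

Attaching an independent sign to $z_0$ does not change the distribution of $|\widehat g(2^{-m}y)|$. Hence Khintchine's inequality gives the hypothesis of Lemma~\ref{Lrandom}(i) with $A_m=\|b^m\|_{\ell_2}$. Since $S$ was arbitrary, \eqref{good} proves \eqref{exact}.

\emph{Step 3: \eqref{exact} for $p>2$ and $q=\infty$.} Fix integers $m\le M$, and let $f_0=|f|\chi_{[-2^M,2^M)^n}$. List the cubes of order $m$ in $[-2^M,2^M)^n$ by decreasing mass. Form $g$ by translating the restriction of $f_0$ to the $\nu$th cube onto $Q^m_{2^{M-m}\nu\be}$.

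If $j\le m$, then $\Phi_g(j,\nu)=\Phi_{f_0}(j,\nu)$. If $m<j\le M$, then $\Phi_g(j,\nu)=\Phi_{f_0}(m,\nu)\le\Phi_f(j,\nu)$. If $j>M$, then $\Phi_g(j,\nu)\le\|f_0\|_{L_1}\le2^n\Phi_f(j,1)$. Thus $2^{-n}g\prec f$. By Lemma~\ref{Ltest}(ii), $a_m(g)\gtrsim\beta_m(f_0)$. Let $M\to\infty$ and take the supremum over $m$.

\emph{Step 4: necessity.} If $p>2$ and $q<\infty$, then \eqref{exact}, and hence \eqref{solid}, fails by Proposition~\ref{PA1} and Theorem~\ref{Tmain}. If $p<2$ and $q<\infty$, then \eqref{solid} fails by Proposition~\ref{PA2}.

It remains to disprove \eqref{solid} for $p>2$ and $q=\infty$. Let $f$ be the indicator of $\bigcup_{\nu=1}^NQ^0_{2^{M+\nu}\be}$, where $2^{Mn/s}\ge N$, and let $|g|\le f$. For lacunary series the $L_p$ and $L_2$ norms are equivalent \cite[Ch.~V]{Zy}, so Lemma~\ref{Ltrans} gives $a_m(g)\lesssim N^{1/2}$ for $0\le m\le M$. For $m>M$ we have $a_m(g)\le1$. For $m<0$, splitting into unit cubes and using the Hausdorff--Young inequality, we get
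\[
a_m(g)\le\min\big\{2^{|m|n/s}a_0(g),\,2^{-|m|\lambda}N^{1/p'}\big\}.
\]
Hence $\sup_ma_m(g)=o(N^{1/p'})$ uniformly in $g$, whereas $\beta_0(f)\asymp N^{1/p'}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Clog}]
If $\gamma>\frac1\rho$, then $\sum_\nu\nu^{-1}(1+\ln\nu)^{-\gamma\rho}<\infty$, and \eqref{lor} gives $\cN(f)\lesssim D_\gamma(f)$.

For the converse it suffices to consider $\gamma=\frac1\rho$. If \eqref{DNT} held, then $\Mo\hookrightarrow M_p^\lambda$ and Theorem~\ref{Topt}(i) with $q=\infty$ would give $\beta_0(f)\lesssim\sup_{g\prec f}D_\gamma(g)=D_\gamma(f)$. Take
\[
f=\sum_{\nu=1}^N\nu^{-1/\rho'}(1+\ln\nu)^{-1/\rho}\,\chi_{Q^0_{2^M\nu\be}},\qquad2^{Mn/s}\ge N.
\]
Then $\beta_0(f)^\rho=\sum_{\nu\le N}\nu^{-1}(1+\ln\nu)^{-1}\to\infty$.

For $m\le0$ and $H=2^{-mn}$,
\[
\Phi_f(m,\nu)\lesssim(\nu/H)^{1/\rho}\big(1+\ln^+(\nu/H)\big)^{-1/\rho},
\]
so the $m$th term in $D_\gamma(f)$ is at most $CH^{1/s-1/\rho}(1+\ln H)^{1/\rho}$. It is at most $C2^{-mn/s}$ for $0<m\le M$, and at most $2^{-mn/s}N$ for $m>M$. Since $s>\rho$, we get $D_\gamma(f)\lesssim1$, a contradiction.
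\end{proof}

\subsection{The remaining values of $\lambda$}

\begin{proposition}
Let $0<p<2$, $0<\lambda\le\frac np-\frac n2$, and $f\ne0$. If $\lambda=\frac np-\frac n2$ and $q\ge2$, then
\[
\sup_{|g|\le|f|}\|\widehat g\|_{\Mo}\asymp\|f\|_{L_2}.
\]
In all other cases this supremum is infinite.
\end{proposition}

\begin{proof}
Here $s\le2$. If $s=2$, then Hardy's inequality in $L_{2/p}$ gives
\[
\sum_ma_m(g)^2\le\sum_m2^{-mn}\big((|\widehat g|^p)^{**}(2^{-mn})\big)^{2/p}\lesssim\|\widehat g\|_{L_2}^2\le\|f\|_{L_2}^2.
\]
For the lower bounds, note that $2^{-mn/2}\|b^m(f)\|_{\ell_2}$ is the $L_2$ norm of the average of $|f|$ over the cubes of order $m$. It tends to $\|f\|_{L_2}\in(0,\infty]$ as $m\to-\infty$. By Lemma~\ref{Lrandom}(ii), the supremum is infinite if $s<2$, and at least $C^{-1}\|f\|_{L_2}$ if $s=2$.

Finally, let $s=2$, $q<2$, and $f\in L_2$. Split $\R^n$ into $J$ sets on which $|f|^2$ has equal integrals, and assign to them distinct, sufficiently negative orders $m$. The same lemma gives the lower bound $C^{-1}J^{1/q-1/2}\|f\|_{L_2}$ for every $J$.
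\end{proof}

\section{Inequalities with the fractional maximal function}\label{S5}

Let $p\ge2$, so that $d=n-\lambda p$. Define
\[
\cM f(x)=\sup_{Q_k^m\ni x}2^{-md}\mu_f(Q_k^m),\qquad
\cL_r(f)=\big\|\big\{2^{l/p}\mu_f(\{\cM f>2^l\})^{1/p'}\big\}_l\big\|_{\ell_r}.
\]
Thus $\cL_r(f)$ is equivalent to the quasi-norm of $(\cM f)^{1/p}$ in the Lorentz space $L_{p',r}(\mu_f)$. Summation of a geometric series shows that
\begin{equation}\label{Lmult}
\cL_r(f)\lesssim\|f\|_{L_1}^{1/p'}\|f\|_{M_1^d}^{1/p},\qquad0<r\le\infty.
\end{equation}

\begin{theorem}\label{Tmax}
Let $2\le p<\infty$, $0<\lambda<\frac np$, and $0<q,r\le\infty$. Inequality \eqref{mult} holds if and only if \eqref{cond} is satisfied. The inequality
\begin{equation}\label{maxineq}
\|\widehat f\|_{\Mo}\lesssim\cL_r(f)
\end{equation}
holds if and only if \eqref{cond} is satisfied and $r\le\min\{p,q\}$.
\end{theorem}

\begin{corollary}\label{Cfrost}
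Let $2<p<\infty$, and let $d\in(0,n)$ be a non-integer. If a positive Borel measure $\sigma$ satisfies $\sigma(B_r(x))\le r^d$ for all $x$ and $r$, then
\[
\int_{\R^n}|\widehat{\varphi\sigma}(y)|^p\,|y|^{d-n}\,dy\lesssim\|\varphi\|_{L_{p'}(\sigma)}^p,\qquad\varphi\in L_1(\sigma).
\]
\end{corollary}

Estimates of Strichartz's type \cite{Str} bound the contribution of each dyadic annulus to this integral. Corollary~\ref{Cfrost} bounds their sum.

\begin{proof}[Proof of Theorem~\ref{Tmax}]
By \eqref{Lmult}, inequality \eqref{maxineq} with any $r$ implies \eqref{mult}.

\emph{Sufficiency.} We have $\Omega_{m,l}\subset\{\cM f>2^l\}$. For $q=\infty$ and $r\le p$, \eqref{maxineq} therefore follows from \eqref{onescale} and \eqref{beta}. Let $p>2$, $p'<q<\infty$, and $d\notin\Z$. For an admissible array and fixed $l$, condition \eqref{adm} shows that the $\nu$th term of the decreasing rearrangement of $\{t_{m,l}\}_m$ is at most $\nu^{-1}\mu_f(\{\cM f>2^l\})$. Since $q>p'$, \eqref{mink} gives $\cT(f)\lesssim\cL_{\min\{p,q\}}(f)$, and Theorem~\ref{Tmain} applies.

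\emph{Necessity of \eqref{cond}.} Suppose that \eqref{mult} holds with $q<\infty$.

If $p=2$, then Theorem~\ref{Topt}(ii) bounds $\cN(f)$ by the right-hand side of \eqref{mult}. This contradicts \eqref{frost} and \eqref{Nlarge} below. The case $q\le p'$ is excluded by Proposition~\ref{PA3}.

If $d\in\Z$, let $f$ equal $2^{J(n-d)}$ on $[0,1)^d\times[0,2^{-J})^{n-d}$ and zero elsewhere. Then $\|f\|_{L_1}=1$ and $\|f\|_{M_1^d}\lesssim1$. For $-J\le m\le0$, apply Lemma~\ref{Ltest}(i) with $L=2^m$, $N_1=\dots=N_d=2^{-m}$, and the other $N_j$ equal to $1$. It gives $a_m(f)\gtrsim1$, so $\|\widehat f\|_{\Mo}\gtrsim J^{1/q}$, again a contradiction.

\emph{Necessity of $r\le\min\{p,q\}$.} Let $N=\lceil2^{Jd}\rceil$, and consider
\[
f_1=\sum_{\nu=1}^N\nu^{-1/p'}\chi_{Q^0_{2^M\nu\be}},\qquad f_2=\sum_{j=1}^J2^{jd/p-jn}\chi_{K_j},\quad K_j\in G^j.
\]
If $M$ is large and the cubes $K_j$ are far apart, then $\cM f_1=\nu^{-1/p'}$ on the $\nu$th cube, and $\cM f_2=2^{-jd/p'}$ on $K_j$. For both functions, $\mu_f(\{\cM f>2^l\})$ vanishes if $l\ge0$ and is at most $C\min\{2^{-lp'},N\}^{1/p}$ if $l<0$. Hence $\cL_r(f_1)+\cL_r(f_2)\lesssim J^{1/r}$.

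On the other hand, Lemma~\ref{Ltest}(ii) gives $a_0(f_1)\gtrsim J^{1/p}$, and Lemma~\ref{Ltest}(i), applied to a single cube, gives $a_j(f_2)\gtrsim1$ for $1\le j\le J$. So \eqref{maxineq} forces $r\le p$ and $r\le q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cfrost}]
Put $\lambda=(n-d)/p$. Splitting into dyadic annuli, we bound the integral by $C\|\widehat{\varphi\sigma}\|_{M_{p,p}^\lambda}^p$. By \eqref{maxineq} for measures, with $q=p$ and $r=p'$,
\[
\|\widehat{\varphi\sigma}\|_{M_{p,p}^\lambda}^{p'}\lesssim\int\big(\cM(\varphi\sigma)\big)^{p'-1}|\varphi|\,d\sigma.
\]
The growth condition shows that $\cM(\varphi\sigma)$ is at most a constant times the dyadic maximal function of $\varphi$ with respect to $\sigma$. H\"older's and Doob's inequalities complete the proof.
\end{proof}

\appendix
\section{Cantor-type counterexamples}\label{App}

Assume \eqref{range}, and let $J\in\N$ be large. The only cube of generation $0$ is $[0,1]^n$. To a cube $K=x+[0,\ell]^n$ of generation less than $J$ we assign an integer $N=N(K)$ with $N^{n/d-1}\ge2$. Its children are
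\[
x+\frac\ell Nk+[0,\ell N^{-n/d}]^n,\qquad k\in\{0,\dots,N-1\}^n.
\]
Denote the side of $K$ by $\ell(K)$. Let $f=\ell(K)^{d-n}$ on each cube $K$ of generation $J$, and $f=0$ elsewhere. Then $\mu_f(K)=\ell(K)^d$ for every cube of the construction. Let $\Sigma$ be the set of all numbers $\lceil\log_2\ell(K)\rceil$, and put $c=\min\{d,n-d\}$. We have
\begin{equation}\label{frost}
\|f\|_{L_1}=1,\qquad2^{-md}\Phi_f(m,1)\lesssim2^{-c\dist(m,\Sigma)},\quad m\in\Z.
\end{equation}
Indeed, let $Q\in G^m$ meet $\supp f$, and let $K$, of side $\ell$, be the smallest cube of the construction that contains $Q\cap\supp f$. It suffices to see that $\mu_f(Q)\lesssim\ell^d\min\{1,(2^m/\ell)^n\}$. This is clear if $K$ has generation $J$. Otherwise $Q$ meets two children of $K$, so $2^m\ge\ell/(2N)$. Then $Q$ meets at most $C(2^mN/\ell)^n$ children, each of mass $\ell^dN^{-n}$.

\subsection{One scale in each generation}
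Let $N(K)=N_j$ for all cubes of generation $j-1$. The cubes of generation $j$ then have a common side $\ell_j$, and $\Sigma=\{m_0,\dots,m_J\}$ with $m_j=\lceil\log_2\ell_j\rceil$. We take $N_j$ so large that $m_{j-1}-m_j\ge J^2$. The support of $f$ meets at most $C2^{-m_jd}$ cubes of order $m_j$. By \eqref{lor}, $\beta_{m_j}(f)\gtrsim1$, and so
\begin{equation}\label{Nlarge}
\cN(f)\gtrsim J^{1/q}.
\end{equation}

\begin{proposition}\label{PA1}
If $p>2$ and $q<\infty$, then $\displaystyle\sup_{g\prec f}\cT(g)^q\lesssim\sum_{\nu=1}^J\nu^{-q/p'}=o(J)$.
\end{proposition}

\begin{proof}
Let $\{t_{m,l}\}$ be admissible for some $g\prec f$. By \eqref{frost}, $t_{m,l}\le1$, and $t_{m,l}=0$ unless $l\le C-c\dist(m,\Sigma)$. So we need only consider $l\le C$ and $m\in\Sigma+v$ with $|v|\le C(1+|l|)$.

If $|l|\le J$, then each of these sets $\Sigma+v$ is $l$-separated for $g$. Indeed, for large $J$, \eqref{frost} gives \eqref{sep} at the orders $\lfloor(m_{j-1}+m_j)/2\rfloor$. Hence the $\nu$th largest of the numbers $t_{m,l}$, $m\in\Sigma+v$, is at most $1/\nu$. If $|l|>J$, we use instead that $|\Sigma|\le1+|l|$. In both cases
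\[
\sum_mt_{m,l}^{q/p'}\lesssim(1+|l|)^2\sum_{\nu=1}^J\nu^{-q/p'},
\]
and \eqref{mink} gives the result.
\end{proof}

\begin{proposition}\label{PA2}
If $p<2$, $q<\infty$, and $N_1,\dots,N_J$ grow fast enough, then
\[
\sup_{|g|\le f}\|\widehat g\|_{\Mo}^q\lesssim J^{\max\{0,1-q/2\}}=o(J).
\]
\end{proposition}

\begin{proof}
For fixed $s$, the numbers $a_m(g)$ increase with $p$, so we assume $1<p<2$. By \eqref{onescale}, the Cauchy--Schwarz inequality, and \eqref{frost},
\begin{equation}\label{L2}
a_m(\varphi f)\lesssim2^{-c\dist(m,\Sigma)/2}\|\varphi\|_{L_2(\mu_f)},\qquad\varphi\in L_2(\mu_f).
\end{equation}
The function $f$ is the convolution of a probability density with the uniform distribution $\sigma_j$ on $\ell_{j-1}N_j^{-1}\{0,\dots,N_j-1\}^n$. Thus $|\widehat f|\le|\widehat\sigma_j|$. The latter is the modulus of a normalized Dirichlet kernel with period $N_j/\ell_{j-1}\le2^{-m_j}$, and the mean of its $p$th power is at most $CN_j^{-n}$. Since $\ell_j^{-d}=\ell_{j-1}^{-d}N_j^n$, we get, with $C_J$ also depending on $J$,
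\begin{equation}\label{dirichlet}
a_{m_j+v}(f)\le C_J\,\ell_{j-1}^{-d/2}N_j^{n/2-n/p},\qquad|v|\le J.
\end{equation}

Fix $|v|\le J$, points $z_j\in\R^n$, and functions $\omega_j$ in the unit ball of $L_{p'}([0,1]^n)$. Put
\[
\phi_j(x)=2^{-(m_j+v)d/2}\int_{[0,1]^n}\omega_j(y)\,\e\big(x\cdot(z_j+2^{-m_j-v}y)\big)\,dy,\qquad1\le j\le J.
\]
Then $a_{m_j+v}(\varphi f)$ is the supremum of $|\int\varphi\phi_j\,d\mu_f|$ over $z_j$ and $\omega_j$. By \eqref{L2}, $\|\phi_j\|_{L_2(\mu_f)}^2\lesssim2^{-c|v|}$. For $k<j$, H\"older's inequality and \eqref{dirichlet} give
\[
\Big|\int\phi_j\overline{\phi_k}\,d\mu_f\Big|\le2^{-(m_k+v)d/2}a_{m_j+v}(f)\le C_J\,\ell_{j-1}^{-d}N_j^{n/2-n/p}.
\]
Choose the $N_j$ successively so that the last quantity is at most $2^{-cJ}/J$. The Gram matrix of $\{\phi_j\}$ then has norm at most $C2^{-c|v|}$. Hence, for $g=\varphi f$ with $|\varphi|\le1$,
\[
\sum_{j=1}^Ja_{m_j+v}(g)^2\lesssim2^{-c|v|}.
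\]
It follows that the orders $m_j+v$, $1\le j\le J$, $|v|\le J$, contribute at most $CJ^{\max\{0,1-q/2\}}$ to $\sum_ma_m(g)^q$. By \eqref{L2}, the other orders contribute at most $C(1+J2^{-cJq/2})\lesssim1$.
\end{proof}

\subsection{A new scale for each cube}

\begin{proposition}\label{PA3}
Let $p\ge2$. The numbers $N(K)$ can be chosen so that $\|\widehat f\|_{M_{p,p'}^\lambda}\gtrsim J^{1/p'}$. Consequently, \eqref{mult} fails for $q\le p'$.
\end{proposition}

\begin{proof}
For a cube $K$ of generation less than $J$, let $m(K)=\lceil\log_2(\ell(K)N(K)^{-n/d})\rceil$. Choose the numbers $N(K)$ one at a time so that all $m(K)$ are distinct. Apply Lemma~\ref{Ltest}(i) to the children of $K$, with $L=\ell(K)/N(K)\ge2^{m(K)}$. Since $N(K)^n2^{m(K)d}\asymp\mu_f(K)$, we obtain $a_{m(K)}(f)^{p'}\gtrsim\mu_f(K)$. Each generation has total mass $1$, so $\sum_ma_m(f)^{p'}\gtrsim J$. By \eqref{frost}, the right-hand side of \eqref{mult} stays bounded.
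\end{proof}

\end{document}
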